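# A direct proof of the Gruenhage–Tsaban–Zdomskyy theorem on the sequentiality of $C_k(X,2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruenhage, Tsaban and Zdomskyy proved that, for a zero-dimensional Polish space $X$, the space $C_k(X,2)$ is sequential if and only if $X$ is locally compact or its derived set is compact. They also proved that $C_k(X,2)$ is homeomorphic to $(2^\omega)^\infty$ whenever it is sequential but not metrizable. We give a short proof of both assertions that works directly in $X$ and uses only elementary facts about compactness. It needs no auxiliary test space, no extension or retraction theorem, and no structure theory of groups.

## 1. Introduction

Let $C_k(X,2)$ be the space of continuous maps $X\to 2=\{0,1\}$ with the compact-open topology. Let $X'$ be the set of non-isolated points of $X$. A space is *sequential* if each of its sequentially closed subsets is closed.

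Identify $(2^\omega)^n$ with the nowhere dense subset $(2^\omega)^n\times\{0\}$ of $(2^\omega)^{n+1}$. The space $(2^\omega)^\infty$ is the union of this chain of Cantor sets. A subset of it is open (closed) when its intersection with each $(2^\omega)^n$ is relatively open (closed). This space is sequential, because each $(2^\omega)^n$ is metrizable.

**Theorem.** *Let $X$ be a zero-dimensional separable metrizable space.*

* **(a)** *If $X$ is locally compact, then $C_k(X,2)$ is metrizable.*
* **(b)** *If $X$ is not locally compact and $X'$ is compact, then $C_k(X,2)$ is homeomorphic to $(2^\omega)^\infty$. It is sequential but not metrizable.*
* **(c)** *If $X$ is not locally compact and $X'$ is not compact, then $C_k(X,2)$ is not sequential.*

The hypotheses are exhaustive and the conclusions are mutually exclusive, so all three implications reverse. For Polish $X$ this is the main result of Gruenhage, Tsaban and Zdomskyy [6, Theorem 3.6 and Corollary 3.11].

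### Previous proofs

The original proof [6] rests on three substantial results:

* the strong Pytkeev property of $C_k(X)$ for Polish $X$ [8];
* the structure theorem for sequential groups of countable $\mathrm{cs}^*$-character [3];
* Banakh's topological classification of zero-dimensional $\mathcal M_\omega$-groups [1].

The simplest proof I know of in the literature is Gabriyelyan's [4], which incorporates an argument of Pol and a construction of Pol and Smentek [7]. That paper removes the completeness assumption. It also treats nonseparable spaces and the $k$-space and Ascoli properties. Its proof passes through the *metric fan* $M=(\omega\times\omega)\cup\{\infty\}$, in which the points of $\omega\times\omega$ are isolated and the sets $\{\infty\}\cup((\omega\setminus n)\times\omega)$ form a base at $\infty$.

* For (c), it finds a closed copy $Y$ of $M\oplus(\omega\times(\omega+1))$ in $X$ and constructs an obstruction in $C_k(Y,2)$. It then transfers the obstruction to $C_k(X,2)$, using the theorem that $Y$ is a retract of $X$.
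* For (b), it maps $X$ onto $M$ to identify an open subgroup of $C_k(X,2)$ with a direct sum of Cantor groups in the box topology. It uses the known fact that this topology is a direct limit topology. Finally, it absorbs the quotient group into the direct sum by the structure theorem for groups of exponent 2.

Banakh [2] extended the characterization beyond metrizable spaces by his theory of fans, quoting [6] for the sequentiality in (b). Gabriyelyan and Osipov [5] gave a criterion in terms of covers for general zero-dimensional spaces.

### What is new

The statement is known. The contribution is a proof with three simplifications.

1. **There is no reduction in (c).** One formula defines a sequentially closed, non-closed subset of $C_k(X,2)$ itself. The points in the formula need not be distinct, and need not form any particular subspace. The closed embedding, the retraction and the transfer all disappear.
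2. **There are no intermediate models in (b).** One compactness induction, carried out in $X$, identifies an open subgroup with $(2^\omega)^\infty$ straight from the definition. Neither the fan nor the box topology is used.
3. **Counting cosets replaces classification.** The whole group and this subgroup are homeomorphic because each consists of $\aleph_0$ cosets of one smaller open subgroup. This replaces the classification theorem used in [6] and the algebraic decomposition used in [4].

Some ideas are retained. The pairing of an escaping sequence with a convergent one in (c) comes from the Pol–Smentek construction, as presented in [4]. The subgroup $H$ and the layers $D_n$ in (b) come from [6]. The induction is the one familiar from the Banach–Dieudonné theorem, and a version for $M$ is [6, Claim 3.2]. No result of these papers is assumed.

## 2. Proof of the theorem

Fix a compatible metric $d$ on $X$. Write $G=C_k(X,2)$, a group under addition mod 2. For $S\subseteq X$, let $1_S$ be the indicator function of $S$, and put
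$$N(S)=\{f\in G: f|_S=0\}.$$
As $K$ ranges over the compact subsets of $X$, the clopen cosets $f+N(K)=\{g:g|_K=f|_K\}$ form a neighbourhood base at $f$.

### Proof of (a)

Choose compact sets $\emptyset=K_0\subseteq K_1\subseteq\cdots$ whose interiors cover $X$. Every compact set lies in some $K_n$. Hence the metric $\rho(f,g)=\inf\{2^{-n}: f|_{K_n}=g|_{K_n}\}$ induces the topology of $G$. ∎

### Proof of (b)

**Step 1: layers.** The compact set $X'$ is nonempty, since discrete spaces are locally compact. Put
$$U_0=X,\qquad U_n=\{x:d(x,X')<1/n\}\quad(n\ge1),\qquad D_n=U_n\setminus U_{n+1}.$$
Every open set containing $X'$ contains some $U_n$. Consequently,
$$X'\cup\bigcup_n F_n\ \text{ is compact whenever each } F_n\subseteq D_n \text{ is finite.}\tag{1}$$

If all but finitely many $D_n$ were finite, then some $U_n$ would be compact by (1), and $X$ would be locally compact. So, after passing to a subsequence of $(U_n)$ that retains $U_0$, we may assume that every $D_n$ is infinite. Statement (1) remains true. Each $D_n$ is countable, being a set of isolated points of a separable space.

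Put $H=N(X')$ and $H_n=N(U_n)$. Then $H=\bigcup_nH_n$, because $f^{-1}(0)$ is open for each $f\in G$.

The closed set $X\setminus U_n$ consists of isolated points. So all its subsets are clopen in $X$, and it meets each compact set in a finite set. Restriction therefore gives homeomorphisms
$$H_n\cong 2^{D_0}\times\dots\times2^{D_{n-1}}\cong(2^\omega)^n,$$
compatible with the inclusions $H_n\subseteq H_{n+1}$.

**Step 2: $H\cong(2^\omega)^\infty$.** Let $W\subseteq H$ meet each $H_n$ in a relatively open set. We must show that $W$ is a neighbourhood of each $w\in W$. Translation by $w$ preserves $H_n$ for all large $n$, so we may assume that $w=0$.

We choose finite sets $F_n\subseteq D_n$ recursively so that
$$N(U_n\cup F_0\cup\dots\cup F_{n-1})\subseteq W.\tag{2}$$
For $n=0$ this says that $0\in W$. Suppose (2) holds for $n$. The set
$$B=N(U_{n+1}\cup F_0\cup\dots\cup F_{n-1})\setminus W$$
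is closed in $H_{n+1}$, hence compact. By (2), no member of $B$ vanishes on all of $D_n$. So the open sets $\{f:f(x)=1\}$, for $x\in D_n$, cover $B$. Let $F_n\subseteq D_n$ index a finite subcover. Then (2) holds for $n+1$.

The set $K=X'\cup\bigcup_nF_n$ is compact by (1). Each $f\in N(K)$ vanishes on some $U_n$, and so belongs to $W$ by (2). Thus $N(K)\subseteq W$, as required.

**Step 3: $G\cong H$.** Pick any points $a_n\in D_n$, and let $L=X'\cup\{a_n:n\in\omega\}$. By (1), $L$ is compact, so $N(L)$ is an open subgroup of both $H$ and $G$.

Its index in $G$ is countable, because the compact metric space $L$ has only countably many clopen subsets. Its index in $H$ is infinite, because the functions $1_{\{a_n\}}$ lie in distinct cosets. Therefore, as topological spaces,
$$G\;\cong\;\omega\times N(L)\;\cong\;H\;\cong\;(2^\omega)^\infty.$$

Finally, given any compact sets $K_0,K_1,\dots$, we can take $a_n\in D_n\setminus K_n$. Then $1_{\{a_n\}}\in N(K_n)\setminus N(L)$ for every $n$. So $G$ has no countable base at $0$ and is not metrizable. ∎

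### Proof of (c)

First observe that
$$\text{if } f_j\to f \text{ in } G \text{ and } z_j\to z \text{ in } X,\text{ then } f_j(z_j)=f_j(z)\text{ for all large } j.\tag{3}$$
Indeed, for large $j$ we have $f(z_j)=f(z)$, and $f_j$ agrees with $f$ on the compact set $\{z,z_0,z_1,\dots\}$.

Call a sequence in $X$ *escaping* if it has no convergent subsequence. Such a sequence is eventually outside any given compact set. Every closed noncompact subset of $X$ contains an escaping sequence. So we can choose:

* a point $p$ with no compact neighbourhood and, for each $n$, an escaping sequence $(x_{n,k})_k$ with $d(x_{n,k},p)\le2^{-n}$;
* an escaping sequence $(t_n)$ in $X'$ and, for each $n$, a sequence $(y_{n,k})_k$ in $X\setminus\{t_n\}$ converging to $t_n$.

Define clopen sets $A_{n,k}$ and their union $A$ by
$$A_{n,k}=\{f\in G:\ f(x_{n,k})\ne f(p)\ \text{ and }\ f(y_{n,k})\ne f(t_n)\},\qquad A=\bigcup_{n,k}A_{n,k}.$$

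**$A$ is not closed.** Let $K$ be any compact set containing $p$. Choose $n$ with $t_n\notin K$. For large $k$, both $x_{n,k}$ and $y_{n,k}$ lie outside the compact set $K\cup\{t_n\}$. Fix such a $k$. By zero-dimensionality, some clopen set $V$ contains these two points and misses $K\cup\{t_n\}$. Then $1_V\in A_{n,k}\cap N(K)$. Hence $0\in\overline A$, while clearly $0\notin A$.

**$A$ is sequentially closed.** Let $f_j\to f$ with $f_j\in A_{n_j,k_j}$. After passing to a subsequence, one of three cases holds.

* $n_j\to\infty$. Then $x_{n_j,k_j}\to p$, contradicting (3).
* $n_j=n$ is constant and $k_j\to\infty$. Then $y_{n,k_j}\to t_n$, contradicting (3).
* $(n_j,k_j)=(n,k)$ is constant. Then $f\in A_{n,k}\subseteq A$.

Thus $G$ is not sequential. This completes the proof of the Theorem. ∎

## 3. Complements

This section is not needed for the Theorem. It shows that the same arguments give the stronger form of (c) found in [4] and the embedding results of [6]. We write $C_k(T)$ for the space of continuous real-valued functions on $T$ with the compact-open topology.

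### The Ascoli property

A Tychonoff space $T$ is *Ascoli* if every compact subset of $C_k(T)$ is equicontinuous. Pol showed that in case (c) the space $G$ is not even Ascoli; see [4]. The sets $A_{n,k}$ prove this too, with no use of separability.

Let $\mathcal K\subseteq G$ be compact, and let $z_j\to z$ in $X$. Finitely many cosets of $N(\{z,z_0,z_1,\dots\})$ cover $\mathcal K$. So the conclusion of (3) holds for every sequence $(f_j)$ in $\mathcal K$, convergent or not. The first two cases above now show that $\mathcal K$ meets $A_{n,k}$ for only finitely many pairs $(n,k)$.

Hence the indicator functions of the clopen sets $A_{n,k}$, together with the zero function, form a compact subset of $C_k(G)$. This set is not equicontinuous at $0$, because $0\in\overline A\setminus A$.

### The sequential fan and the Arens space

The *sequential fan* $S_\omega$ consists of countably infinitely many convergent sequences with a common limit. The *Arens space* $S_2$ consists of one convergent sequence and, for each of its terms, a further sequence converging to that term. In both spaces the sequences are otherwise disjoint. A set is closed when it meets each of these sequences, taken with its limit, in a closed set.

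Part (b) gives $C_k(M,2)\cong(2^\omega)^\infty$, so $C_k(M,2)$ is sequential. The following proposition then recovers [6, Lemma 2.1 and Theorem 2.2].

**Proposition.** *The space $Z=(2^\omega)^\infty$ contains closed copies of $S_\omega$ and $S_2$. If $X$ is any metrizable space that is not locally compact, then $C_k(X)$ contains a closed copy of $Z$.*

*Proof.* Regard $Z$ as the set of 0–1 matrices $u=(u_{n,k})$ with finitely many nonzero rows, and let $e_{n,k}$ be the matrix units. Consider the sets
$$\{0\}\cup\{e_{n,k}:n,k\in\omega\}$$
and
$$\{0\}\cup\{e_{0,n}:n\ge1\}\cup\{e_{0,n}+e_{n,k}:n\ge1,\ k\in\omega\}.$$
They are unions of convergent sequences arranged as in $S_\omega$ and $S_2$, respectively. Each meets $(2^\omega)^m$, for $m\ge 1$, in the union of $m$ of these sequences with their limits. So a subset that is closed in each sequence is closed in $Z$. The two sets are therefore closed copies of $S_\omega$ and $S_2$.

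Now let $p\in X$ have no compact neighbourhood. Every ball about $p$ contains an escaping sequence of distinct points other than $p$, and such a sequence has positive distance from $p$. We can therefore choose radii $r_n\downarrow0$ and escaping sequences $(x_{n,k})_k$ of distinct points with
$$r_{n+1}<d(x_{n,k},p)<r_n.$$
The space $Y=\{p\}\cup\{x_{n,k}:n,k\in\omega\}$ has $Y'=\{p\}$. Apply Step 2 of (b) to $Y$, with layers $D_n=\{x_{n,k}:k\in\omega\}$. It shows that $R(f)=(f(x_{n,k}))_{n,k}$ is a continuous map to $Z$ from the closed set
$$P=\{f\in C_k(X): f(p)=0,\ f(Y)\subseteq\{0,1\}\}.$$

Choose continuous functions $\varphi_{n,k}:X\to[0,1]$ that equal $1$ at $x_{n,k}$, vanish on the rest of $Y$, and vanish outside the ball of radius $2^{-k}$ about $x_{n,k}$. For fixed $n$ these balls form a locally finite family, because $(x_{n,k})_k$ is escaping. So
$$E(u)=\sum_{n,k}u_{n,k}\,\varphi_{n,k}$$
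defines a map $E:Z\to P$. For fixed $m$ and compact $K\subseteq X$, the restriction $E(u)|_K$ depends on only finitely many entries of $u\in(2^\omega)^m$. Thus $E$ is continuous on each $(2^\omega)^m$, and hence on $Z$.

Since $R\circ E$ is the identity, $E$ is a homeomorphism onto the closed set $\{f\in P:E(R(f))=f\}$. ∎
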